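# Convergence to the singular Keller–Segel steady state without symmetry: an exact criterion and sharp grow-up rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the parabolic–elliptic Keller–Segel system in $\mathbb R^n$, $n\ge10$, with continuous, not necessarily radial, data below $u_\star=2(n-2)|x|^{-2}$. We give a necessary and sufficient condition for convergence to $u_\star$ and show that this convergence is equivalent to blow-up in infinite time. We also determine sharp grow-up rates, including the logarithmic corrections for $n=10$.

## 1. Results

Let $\mathcal N$ be the fundamental solution of $-\Delta$ in $\mathbb R^n$. We study
$$u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \nabla v=\nabla\mathcal N*u,\qquad u(\cdot,0)=u_0,$$
where
$$u_0\in C(\mathbb R^n),\qquad 0\le u_0\le u_\star:=\frac{2(n-2)}{|x|^2}.\tag{1}$$
For $n\ge10$ put
$$\gamma=\frac{n-2-\sqrt{(n-2)(n-10)}}2,\qquad \Gamma=n-2-\gamma,\qquad D(R)=\int_{B_R}(u_\star-u_0)\,dx .$$
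Then $\gamma\Gamma=2(n-2)$ and $2<\gamma\le4\le\Gamma$.

**Previous results.** The best results known to me concern radial data.

* Colasuonno and Winkler [CW] assume $u_\star-u_0=O(|x|^{-2-\theta})$ with $\theta>\Gamma$. They prove that $\|u(t)\|_\infty\to\infty$ and that $u(t)\to u_\star$ locally uniformly away from $0$. They leave nonradial data as an open problem.
* Naito and Senba [NS] found the optimal pointwise decay for radial data with $0<u_0<u_\star$. For $n\ge11$, they prove $\|u(t)\|_\infty\to\infty$ if $|x|^{2+\gamma}(u_\star-u_0)\to0$ at infinity, and boundedness if this quantity has positive lower limit. For $n=10$ the same holds with the quantity divided by $\log|x|$.

No symmetry is assumed in the following theorems.

**Theorem 1.** *Let $n\ge10$ and assume (1). The solution is global, and the following are equivalent:*

*(i) $\|u(t)\|_\infty\to\infty$ as $t\to\infty$;*

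*(ii) $u(t)\to u_\star$ locally uniformly in $\mathbb R^n\setminus\{0\}$;*

*(iii) the ratio $D(R)/R^{\Gamma}$ if $n\ge11$, or $D(R)/(R^4\log R)$ if $n=10$, tends to $0$ as $R\to\infty$.*

*If this ratio has positive lower limit, then $u$ is bounded.*

**Theorem 2.** *Let $n\ge10$ and assume (1). The following hold for large $t$, with constants depending on $u_0$.*

*(a) If $D(R)\asymp R^{n-2-\theta}$ for large $R$, with $\gamma<\theta<n-\gamma$, then*
$$\|u(t)\|_\infty\asymp\begin{cases}t^{\theta/\gamma-1},&n\ge11,\\ t^{\theta/4-1}(\log t)^{1/2},&n=10.\end{cases}$$

*(b) If $D(R)=O(R^{n-2-\theta})$ with $\theta>n-\gamma$, then*
$$\|u(t)\|_\infty\asymp\begin{cases}t^{n/\gamma-2},&n\ge11,\\ t^{1/2}(\log t)^{5/6},&n=10.\end{cases}$$

*The upper bound in (b) holds for all data satisfying (1).*

**What is new.** Theorem 1 answers the nonradial question of [CW] in the class (1) and contains the theorems quoted above. Even for radial data, it closes the gap between the two conditions of [NS]. It needs no pointwise lower bound: for example, $u_0$ may vanish on an infinite tube. Neither paper's theorems give rates, and to my knowledge Theorem 2 is new also for radial data. Analogous rates for $u_t=\Delta u+u^p$, where pointwise comparison is available, are in [FWY, FKWY].

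**Method.** Upper bounds follow from the symmetrization method of Díaz, Nagai and Rakotoson [DN, DNR], together with explicit barriers. Lower bounds cannot be obtained this way. For those we use a weighted mass identity whose nonlinear term has a good sign even for nonradial solutions. For Gaussian weights the sign fails only for the tangential force far from the core. We control that force by a linear estimate on nonradial modes and an induction on scales.

**Notation.** Write $r=|x|$, $\omega=|S^{n-1}|$, and
$$d=n-2\gamma,\qquad \nu=\gamma/2-1\in(0,1],\qquad \beta=d+\nu=\Gamma-\nu .$$
Thus $d=2$ if $n=10$, and $d\ge5$ otherwise. Set
$$\eta=u_\star-u,\qquad W=\nabla\mathcal N*\eta,\qquad z(r,t)=\frac1{\omega r^{n-2}}\int_{B_r}\eta\,dx,\qquad \psi=r^\gamma z .$$
Let $\ell_\lambda\equiv1$ if $n\ge11$. If $n=10$, let
$$\ell_\lambda(r)=1+r^2/\lambda^2\quad(r\le\lambda),\qquad \ell_\lambda(r)=2+2\log(r/\lambda)\quad(r\ge\lambda).$$
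Condition (iii) says that $\psi(r,0)=o(\ell_1(r))$. Unless indicated otherwise, constants in $\lesssim$ depend only on $n$. The scaling $u\mapsto L^2u(Lx,L^2t)$ preserves the equation and (1).

## 2. Symmetrization

We may assume $u_0\not\equiv0$. Since $\|\nabla\mathcal N*u\|_\infty\lesssim\|u\|_{3n/4}+\|u\|_\infty$, the usual contraction argument gives a unique local mild solution in $L^{3n/4}\cap C_0(\mathbb R^n)$. For $t>0$ it is positive and smooth, with derivatives bounded locally in time. It continues as long as it is bounded, because $\frac d{dt}\int u^p\le(p-1)\|u\|_\infty\int u^p$ for $p=3n/4$.

Define
$$k(s,t)=\max_{|E|=s}\int_Eu\,dx,\qquad z^\sharp(r,t)=2-\frac{k(|B_r|,t)}{\omega r^{n-2}},$$
$$\mathcal Pf=f_t-f_{rr}-\frac{n-1-f}{r}f_r-\frac{(n-2)f(2-f)}{r^2}.$$
Radial solutions satisfy $\mathcal Pz=0$. In general,
$$\|u(t)\|_\infty=\lim_{r\to0}n\,\frac{2-z^\sharp(r,t)}{r^2}.\tag2$$

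**Lemma 3.** *(a) $\mathcal Pz^\sharp\ge0$ almost everywhere.*

*(b) Let $R\le\infty$. Let $\underline z$ be bounded and continuous for $0<r\le R$, $t_1\le t\le t_2$, and locally $W^{2,1}_\infty$ in the interior, with $\mathcal P\underline z\le0$. If $\underline z\le z^\sharp$ at $t=t_1$, and at $r=R$ when $R<\infty$, then $\underline z\le z^\sharp$ throughout.*

*(c) The solution is global, and $0\le z^\sharp\le z\le2$.*

*Proof.* (a) The function $k_s$ is the decreasing rearrangement of $u$. It is locally Lipschitz in $s>0$, and $k$ is locally Lipschitz in $t>0$. The assertion is equivalent to
$$k_t\le a(s)k_{ss}+kk_s,\qquad a(|B_r|)=|\partial B_r|^2.\tag3$$
Put $\kappa=k_s(s,t)$. A maximizing set satisfies $\{u>\kappa\}\subset E\subset\{u\ge\kappa\}$, and $k_t=\int_Eu_t$ wherever $k_t$ exists.

If $\kappa$ is a regular value, then
$$\int_{u>\kappa}u_t=-\int_{u=\kappa}|\nabla u|+\kappa\int_{u>\kappa}u .\tag4$$
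The coarea formula gives $\int_{u=\kappa}|\nabla u|^{-1}=-1/k_{ss}$. The Cauchy–Schwarz and isoperimetric inequalities then give (3).

By Sard's theorem, $k_{ss}=0$ for almost every $s$ for which $\kappa$ is critical. Approximating $\kappa$ from above by regular values in (4) gives $\int_{u>\kappa}u_t\le\kappa\int_{u>\kappa}u$. Almost everywhere on $\{u=\kappa\}$ we have $\nabla u=0$ and $\Delta u=0$, so $u_t=\kappa u$. Thus (3) holds in this case too.

(b) Let $\bar k=\omega r^{n-2}(2-\underline z)$ and $y=k-\bar k$. Then
$$y_t\le ay_{ss}+\bar ky_s+k_sy,\qquad |\bar k|\le Cs^{1-2/n},\qquad 0\le k_s\le C.$$
For large $C'$, the function $\varepsilon e^{C't}(1+s)$ is a supersolution. It exceeds $y$ for small $s$. It also does so for large $s$, since $y=o(s)$ uniformly in $t$. Apply the maximum principle for strong solutions [Li, Ch. VII] on compact rectangles, and let $\varepsilon\to0$.

(c) By [CW, Proposition 1.1], radial data satisfying (1) give a global solution, bounded on finite time intervals, with $0\le z\le2$. Let $\bar u$ be this solution for the datum $\min(\|u_0\|_\infty,u_\star)$. Use its function $z$ as $\underline z$ in (b). This gives $z^\sharp\ge0$ and $\|u(t)\|_\infty\le\bar u(0,t)$. ∎

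This proof works for all $n\ge3$. Hence the bounded absorbing set found in [CW, Theorem 1.3] for $3\le n\le9$ also absorbs all nonradial solutions with data (1). From now on $n\ge10$.

## 3. Upper bounds

### A profile

Fix a large $\rho_1=\rho_1(n)$. Put $Z_1=2/(1+\rho_1^2)$, $b=\gamma-2+Z_1$ and $\sigma=\log(\rho/\rho_1)$. Define the $C^{1,1}$ function
$$Z(\rho)=\begin{cases}2/(1+\rho^2),&\rho\le\rho_1,\\ Z_1e^{-\gamma\sigma}h(\sigma),&\rho\ge\rho_1,\end{cases}\qquad
h(\sigma)=\begin{cases}1+b(1-e^{-\sigma}),&n\ge11,\\ (b+1)\sigma+(1+\sigma)^{-1},&n=10.\end{cases}$$
The inner piece is the Biler–Nadzieja barrier, also used in [CW]. Let
$$q=-\rho Z'/Z,\qquad S=-\rho^2\mathcal PZ/Z=(\gamma-q)(\Gamma-q)-\rho q'-(n-2-q)Z .$$

For $\rho\le\rho_1$ we have $q=2-Z=\rho^2Z$ and $S=q^2$.

For $\rho\ge\rho_1$ we have $0<\gamma-q=h'/h\le b$, so $1\le q<4$, and
$$S=\frac{h''+(d-2)h'}h-(n-2-q)Z.$$
For $Z_1$ small this gives
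$$\begin{aligned}&S\gtrsim e^{-\sigma}\gtrsim\gamma-q&&(n\ge11),\\ &S\gtrsim(1+\sigma)^{-4},\quad \gamma-q\le1/\sigma&&(n=10).\end{aligned}\tag5$$

Consider $\underline z=Z(r/\lambda(t))e^{y}$ with $y=\alpha r^2/t$. We compute $\mathcal P\underline z$ and use $\alpha(e^y-1)/y\le\alpha e^y$, which holds for either sign of $\alpha$. The result is
$$\frac{t\,\mathcal P\underline z}{\underline z}\le-\frac{tS}{r^2}+q\frac{t\lambda'}\lambda-(1+4\alpha)y+\alpha\big[2q-(n-q)(2-\underline z)\big].\tag6$$

**Proposition 4.** *(a) If $0<\lambda\le L$ and $\psi(L,0)\ge\lambda^\gamma\ell_\lambda(L)$, then $\|u(L^2)\|_\infty\lesssim\lambda^{-2}$.*

*(b) The upper bound in Theorem 2(b) holds for all data (1).*

*Proof.* By (1), $k(|B_r|,0)\le\int_{B_r}\max(u_0,u_\star(r))$. Since $u_\star-u_\star(r)\ge\frac34u_\star$ on $B_{r/2}$, it follows that
$$z^\sharp(r,0)\gtrsim r^{2-n}D(r/2).\tag7$$

(a) Scale to $L=1$ and put $\varepsilon=z(1,0)$. By (7), $z^\sharp(\cdot,0)\gtrsim\varepsilon$ on $[2,4]$. Moreover $z^\sharp$ is a nonnegative supersolution of the linear equation
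$$f_t=f_{rr}+(n-1-z^\sharp)f_r/r,\qquad 7\le n-1-z^\sharp\le n-1 .$$
Comparison on $[2,4]$ with $c\varepsilon e^{-Ct}(1-(r-3)^2)^2$ gives $z^\sharp(3,t)\gtrsim\varepsilon$ for $t\le1$. Next compare on $(0,3]$ with $c'\varepsilon(r^2-9+16t)$, recalling that $z^\sharp\to2$ as $r\to0$. This gives
$$z^\sharp\gtrsim\varepsilon\quad\text{on }(0,3]\times[3/4,1].\tag8$$

Let $\delta=c_0\lambda$ with $c_0$ small, and $f(\xi)=Z(\xi/\delta)e^{\xi^2}$. For $\underline z=f(r/\sqrt t)$, the right side of (6) is at most
$$\tfrac52q-(n-q)(2-f).$$
This is nonpositive for $\xi^2\le2$. Indeed, for $\xi/\delta\le\rho_1$ we have $2-f\ge(1-C\delta^2)q$. Otherwise $f\le e^2Z_1\le1/3$ and $q<4$.

We have $\xi f'/f=2\xi^2-q$ and $\min(\rho^2,1)\le q(\rho)<4$. So the first positive critical point $\xi_1$ of $f$ lies in $(1/2,\sqrt2)$. Replace $f$ by the constant $f(\xi_1)$ for $\xi\ge\xi_1$. Constants in $[0,2]$ are subsolutions, so $f(r/\sqrt t)$ is now a subsolution everywhere. Also
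$$f(\xi_1)\le f(1/2)\lesssim\delta^\gamma\ell_\delta(1)\lesssim c_0^\gamma(1+|\log c_0|)\,\varepsilon .$$
For $c_0$ small, (8) and Lemma 3 give $z^\sharp(r,t+3/4)\ge f(r/\sqrt t)$ for $r\le3$, $t\le1/4$. By (2), $\|u(1)\|_\infty\le8n\delta^{-2}$.

(b) Take $\alpha=-1/4$ and, for $t\ge t_1$,
$$\lambda(t)=\lambda_1t^{-d/(2\gamma)}\exp\Big(-\int_{t_1}^t a_1(s)\frac{ds}s\Big),\qquad a_1(t)=(\log t)^{-3/2}+\frac{5\cdot\mathbf 1_{n=10}}{12\log t}.$$
We claim that $\mathcal P\underline z\le0$ if $t_1=t_1(n)$ is large, for every $\lambda_1\in(0,1]$.

For $\rho=r/\lambda\le\rho_1$, we have $tS/r^2\ge tZ_1q$ and $2-\underline z\le2q$, so the claim follows from (6).

For $\rho\ge\rho_1$, the right side of (6) is at most
$$-\frac{tS}{r^2}+\frac n{2\gamma}(\gamma-q)-a_1q .$$
Suppose that the first two terms have positive sum. If $n\ge11$, (5) gives $\rho^2\gtrsim t$, and hence $\gamma-q\lesssim t^{-1/2}$. If $n=10$, it gives $e^{2\sigma}(1+\sigma)^4\gtrsim t^{3/2}$, and hence
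$$4-q\le\frac4{3\log t}+O\Big(\frac{\log\log t}{\log^2t}\Big).$$
In both cases $a_1q\ge\frac n{2\gamma}(\gamma-q)$ for large $t$. This proves the claim.

Finally, $z^\sharp(r,0)\ge2-\|u_0\|_\infty r^2/n$, and $D$ is positive and nondecreasing. Together with (7), this shows that $\underline z(\cdot,t_1)\le z^\sharp(\cdot,0)$ if $\lambda_1$ is small. Lemma 3 and (2) give $\|u(t-t_1)\|_\infty\le2n\lambda(t)^{-2}$, which is the required bound. ∎

## 4. A weighted mass identity

Write $\langle f\rangle=\int_0^\infty f\,r^{d-1}dr$ and $\Delta_d=\partial_r^2+\frac{d-1}r\partial_r$. Define
$$\Theta(r)=(1+r^{2\nu})^{-\beta/(2\nu)}\asymp(1+r)^{-\beta},\qquad J(R,t)=R^{-d}\langle\psi(\cdot,t)\,\Theta(\cdot/R)\rangle .$$
Recall that $0\le\psi\le2r^\gamma$. Since $\eta(\cdot,0)\ge0$, Fubini's theorem gives
$$\int\eta(x,0)\,r^{2-\gamma}\Theta(r/R)\,dx\asymp R^dJ(R,0).\tag9$$
In Sections 4 and 6 we assume $J(1,0)<\infty$. This holds under (iii).

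Put
$$A\varphi=u_\star^{-1}\nabla\cdot(u_\star\nabla\varphi)=\Delta\varphi-\tfrac2r\varphi_r,\qquad \mathcal L\varphi=A\varphi-\mathcal N*(u_\star A\varphi).$$

**Lemma 5.** *Suppose that $|\varphi|+r|\nabla\varphi|+r^2|D^2\varphi|+\min(1,r^2)|\varphi_t|\le Cr^{2-\gamma}\Theta(r)$ on a compact time interval. Then, in integrated form,*
$$\frac d{dt}\int\eta\varphi=\int\eta(\varphi_t+\mathcal L\varphi)-\int\Big(D^2\varphi(W,W)-\tfrac12|W|^2\Delta\varphi\Big).\tag{10}$$

*Proof.* We have $\eta_t=\Delta\eta-\nabla\cdot(-2\eta x/r^2+u_\star W-\eta W)$, where $W$ is a gradient and $\nabla\cdot W=-\eta$. For $\varphi$ with compact support away from $0$, integration by parts gives (10), with $\int u_\star W\cdot\nabla\varphi$ in place of $-\int\eta\,\mathcal N*(u_\star A\varphi)$. The general case follows by cutting off $\varphi$ and using Fubini's theorem, once absolute convergence is checked.

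Near $0$, all integrands are $O(r^{-2-\gamma})$.

At infinity, put $b=\gamma-2+\beta=n-4-\nu$. Then
$$\int(1+|x|)^{-b-2}|x-y|^{1-n}dx\lesssim(1+|y|)^{-b-1}.\tag{11}$$
Let $U$ be smooth and radial, equal to $u_\star$ outside $B_1$, and with the same integral over $B_1$. Then $f=u-U$ solves
$$f_t=\Delta f-\nabla\cdot(f\nabla v+U\nabla\mathcal N*f)+F,\qquad F\in C_c^\infty .$$
Regard $\nabla v$ as a given bounded field. The linear map $f\mapsto f\nabla v+U\nabla\mathcal N*f$ is bounded on $L^{3n/4}$ and, by (11), on $L^1((1+r)^{-b}dx)$. By (9), $f(0)$ lies in both spaces. Duhamel iteration and uniqueness show that $\eta$ is bounded in $L^1((1+r)^{-b}dx)$ on finite time intervals. By (11), $W$ is then bounded in $L^1((1+r)^{-b-2}dx)$. Since $W$ is also bounded for $r\ge1$, all the integrals converge absolutely. ∎

Let $G(r,t)$ be $C^1$ and piecewise $C^2$ in $r>0$, with $|G|+r|G_r|+r^2|G_{rr}|+|G_t|\le C\Theta$. Take $\varphi=\int_r^\infty s^{1-\gamma}G(s,t)\,ds$. Then
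$$\int\eta\varphi=\omega\langle\psi G\rangle,\qquad (\mathcal L\varphi)_r=(A\varphi)_r+u_\star\varphi_r=-r^{1-\gamma}\Delta_dG.$$
Split $W$ into its radial part $W_{\rm rad}$ and tangential part $W_T$. Then (10) becomes
$$\begin{aligned}\frac d{dt}\langle\psi G\rangle={}&\langle\psi(G_t+\Delta_dG)\rangle\\&-\frac1{2\omega}\int r^{-\gamma}\Big\{\big[(n-2+\gamma)G-rG_r\big]|W_{\rm rad}|^2+\big[\Gamma G+rG_r\big]|W_T|^2\Big\}dx .\end{aligned}\tag{12}$$

**Lemma 6.** *If $0\le t_2-t_1\le R^2$, then*
$$J(R,t_2)+R^{-d}\int_{t_1}^{t_2}\!\!\int r^{-\gamma}\Theta(r/R)|W|^2+R^{-\Gamma}\int_{t_1}^{t_2}\!\!\int_{B_{3R}}\eta^2\lesssim J(R,t_1).$$

*Proof.* Scale to $R=1$ and take $G=\Theta$. With $y=r^{2\nu}/(1+r^{2\nu})$,
$$r\Theta'/\Theta=-\beta y,\qquad r^2\Delta_d\Theta/\Theta=\beta y\big[(\beta+2\nu)y-(d-2+2\nu)\big].$$
Thus both brackets in (12) are at least $\nu\Theta$, and $\Delta_d\Theta\le C\Theta-cr^{\gamma-4}\mathbf 1_{r<6}$. By Gronwall's inequality, it suffices to prove that at each time
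$$\int_{B_3}\eta^2\lesssim\langle\psi r^{\gamma-4}\mathbf 1_{r<6}\rangle=\int_0^6s^{n-5}z(s)\,ds.\tag{13}$$

Since $z^\sharp\ge0$, we have $\int(u-\kappa)_+\le\int(u_\star-\kappa)_+$ for all $\kappa>0$. For $\kappa=u_\star(s)$ this reads
$$\int_{|x|>s}(u-\kappa)_++\int_{|x|<s}(\kappa-u)_+\le\omega s^{n-2}z(s).$$
Integrate over $\kappa>u_\star(6)$. For $x\in B_3$, the values of $\kappa$ between $u_\star(x)$ and $(u(x)+u_\star(x))/2$ contribute $\frac38\eta(x)^2$ on the left. Since $|d\kappa|=4(n-2)s^{-3}ds$, this gives (13). ∎

## 5. The linear estimate on nonradial modes

Let $\|f\|_{N,\sigma}$ be the $H^N$ norm of $r^{n-4-\sigma}f$ on the cylinder $\mathbb R\times S^{n-1}$, in the coordinates $(\log r,x/r)$. Let $Y^N_\sigma$ be the corresponding space of functions **with zero mean on every sphere about $0$**. By Hölder's inequality, these norms interpolate in $\sigma$.

**Lemma 7.** *There is $N_0=N_0(n)$ with the following property. Suppose $\Phi\in Y^N_\nu\cap Y^N_{n-\gamma}$ for all $N$, and put $[\Phi]=\|\Phi\|_{N_0,\nu}+\|\Phi\|_{N_0,n-\gamma}$. Then the problem $\varphi_\tau=\mathcal L\varphi$, $\varphi(0)=\Phi$, has a solution with*
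$$|\varphi|+r|\nabla\varphi|+r^2|D^2\varphi|+r^2|\varphi_\tau|\lesssim[\Phi]\,r^{2-\gamma}(1+\tau+r^2)^{-\beta/2}.$$

*Proof.* We use the Mellin transform and shifts of weights, in the manner of Kondrat'ev [Ko].

*Step 1: the symbol.* Let $M=-r^2\mathcal L$ and $c_\star=2(n-2)$. For $j\ge1$ put
$$\mu_j=j(j+n-2),\qquad P(s)=s(n-2-s)+\mu_j=(s+j)(n-2+j-s).$$
Let $\mathcal Y_j$ be a spherical harmonic of degree $j$, and let $0<\operatorname{Re}s<n-2$. Then
$$A(r^{s+4-n}\mathcal Y_j)=-(P-2s)r^{s+2-n}\mathcal Y_j,\qquad \mathcal N*(r^{s-n}\mathcal Y_j)=P^{-1}r^{s+2-n}\mathcal Y_j .$$
So for $0<\sigma<n-2$, the operator $M$ maps $Y^{N+2}_\sigma$ boundedly to $Y^N_\sigma$. After Fourier transformation in $\log r$, it is multiplication by
$$m_j(s)=\frac{(P-2s)(P-c_\star)}P,\qquad s=\sigma+iy .$$
Note that
$$P-2s=s(n-4-s)+\mu_j,\qquad P-c_\star=(s-1)(n-3-s)+\mu_j-\mu_1 .$$
As $\Gamma<n-4$, both have real part $\gtrsim j^2+y^2$ when $1+\nu\le\sigma\le\Gamma$. Hence
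$$|m_j(s)|\asymp j^2+y^2,\qquad m_j(\sigma)>0\qquad(1+\nu\le\sigma\le\Gamma).\tag{14}$$
Also
$$m_j=P-c_\star-2s+\frac{2c_\star}{n-2+2j}\Big(\frac{n-2+j}{n-2+j-s}-\frac j{s+j}\Big).$$
For $a>0$ we have $a^{-1}-y^2a^{-3}\le\operatorname{Re}(a\pm iy)^{-1}\le a^{-1}$. At $\sigma=1+\nu\le2$ this gives
$$\operatorname{Re}m_j(\sigma+iy)\ge m_j(\sigma)+\Big(1-\frac{4(n-2)}{(n-3)^3}\Big)y^2\gtrsim j^2+y^2.\tag{15}$$

*Step 2: the semigroup.* Let $H=Y^0_\nu$ and $V=H\cap Y^1_{1+\nu}$. By (14) and (15), the form $(Mf,g)_{Y^0_{1+\nu}}$ on $V$ is densely defined, closed and sectorial in $H$, with vertex $0$. Its operator is $B=r^{-2}M=-\mathcal L$, with domain $\{f\in V:r^{-2}Mf\in H\}$. Thus $e^{-\tau B}$ is a bounded analytic semigroup [Ka, Chs. VI, IX]:
$$\|(\tau B)^le^{-\tau B}\|_{H\to H}\le C_l\qquad(l\ge0,\ \tau>0).\tag{16}$$

For $f$ in the domain of $B$ we also have
$$\|f\|_{N,\sigma+2}\le C_N\|Bf\|_{N,\sigma}\qquad(\nu\le\sigma\le\Gamma-2).\tag{17}$$
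To see this, invert $Mf=r^2Bf$ on the line $\operatorname{Re}s=1+\nu$. By (14), $1/m_j$ is holomorphic and $O((j^2+y^2)^{-1})$ in the strip $1+\nu\le\operatorname{Re}s\le\Gamma$. Its inverse Mellin transform is therefore the same convolution kernel on every line of that strip. Plancherel's theorem on the line $\operatorname{Re}s=\sigma+2$ gives (17).

*Step 3: regularity.* Write $\beta=2l+2\vartheta$, with $l$ an integer and $0<\vartheta\le1$. Then $\nu+2(l+1)<\Gamma+2=n-\gamma$. The operator $r^{-2}M$ maps $Y^{N+2}_{\sigma+2}$ to $Y^N_\sigma$. Hence $\Phi$ is in the domain of $B^{l+1}$, and $B^j\Phi\in Y^N_\nu$ for $j\le l+1$ and all $N$.

Let $\varphi(\tau)=e^{-\tau B}\Phi$. For $a>0$ and $O\in SO(n)$, let $Tf(x)=f(aOx)$. Since $BT=a^2TB$,
$$TB^j\varphi(\tau)=e^{-a^{-2}\tau B}TB^j\Phi=a^{-2j}B^je^{-a^{-2}\tau B}T\Phi .$$
Differentiate up to $N$ times in $(a,O)$ at the identity. Apply (16) to the middle expression when $\tau\le1$, and to the last when $\tau\ge1$. The generators of dilations and rotations span the tangent spaces of the cylinder. So, for fixed $N$ and large $N_0$,
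$$\|B^j\varphi(\tau)\|_{N,\nu}\lesssim[\Phi](1+\tau)^{-j}\qquad(0\le j\le l+1).$$

*Step 4: decay.* By (17), $\|B^l\varphi\|_{N,\nu+2}\lesssim[\Phi](1+\tau)^{-l-1}$. Interpolation gives $\|B^l\varphi\|_{N,\nu+2\vartheta}\lesssim[\Phi](1+\tau)^{-\beta/2}$. Apply (17) another $l$ times, and recall that $\nu+\beta=\Gamma$. We obtain
$$\|\varphi(\tau)\|_{N,\Gamma}\lesssim[\Phi](1+\tau)^{-\beta/2},\qquad\|\varphi(\tau)\|_{N,\nu}\lesssim[\Phi].$$
Here $n-4-\Gamma=\gamma-2$ and $n-4-\nu=\gamma-2+\beta$. The lemma follows from Sobolev embedding on the cylinder and $r^2\varphi_\tau=-M\varphi$. ∎

## 6. The lower bound

**Proposition 8.** *There is $\Lambda=\Lambda(n)$ with the following property. Suppose $L\ge\Lambda\lambda>0$ and*
$$J(L,L^2)\le\lambda^\gamma\ell_\lambda(L),\qquad J(R,0)\le\lambda^\gamma\ell_\lambda(R)^2\quad\text{for all }R\ge L.\tag{18}$$
*Then*
$$J(R,2L^2)\lesssim\lambda^\gamma\ell_\lambda(R)\qquad(\Lambda\lambda\le R\le L).\tag{19}$$
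*If $L/\lambda$ exceeds a constant depending only on $n$, then also $\|u(2L^2)\|_\infty\gtrsim\lambda^{-2}$.*

*Proof.* Scale to $L=1$ and write $\ell=\ell_\lambda$. It suffices to prove (19) for dyadic $R$, and in Steps 1–4 the radii $\rho,R,R',R_0$ are powers of $2$. Set
$$I_R=[2-R^2,2]\cap[0,2],\qquad X(R)=\sup_{t\in I_R}J(R,t).$$
By Lemma 6 and (18), there is $C_0=C_0(n)\ge1$ such that
$$X(1)\le C_0\lambda^\gamma\ell(1),\qquad X(R)\le C_0\lambda^\gamma\ell(R)^2\quad(R\ge2).$$
Suppose that, for some $K\ge C_0$ and $\rho\in[\Lambda\lambda,1]$,
$$X(R)\le K\lambda^\gamma\ell(R)\qquad(\rho\le R\le1).\tag{20}$$
We will improve this bound. Implicit constants below are independent of $K$ and $\Lambda$.

*Step 1: a weak bound for the nonradial part.* Let $R\ge\rho$ and $t\in I_R$, and let $\Phi,\varphi$ be as in Lemma 7. Apply (10) for $s\in[0,t]$ with the test function $\varphi(x/R,(t-s)/R^2)$. Its Hessian is bounded by
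$$C[\Phi]R^{n-4-\nu}r^{-\gamma}(R^2+t-s+r^2)^{-\beta/2},$$
and the function itself by $r^2$ times this.

For each $s$, let $R'\ge R$ be the smallest dyadic radius with $s\in I_{R'}$. Then $R^2+t-s\ge R'^2/4$, so the last factor is $\lesssim R'^{-\beta}\Theta(r/R')$. Use Lemma 6 for the quadratic term and (9) for the initial term. Since $\beta-d=\nu$, this gives
$$\Big|\int\eta(x,t)\Phi(x/R)\,dx\Big|\lesssim[\Phi]R^{n-4-\nu}\sum_{R'\ge R}R'^{-\nu}X(R')\lesssim K[\Phi]R^{n-2}\Big(\frac\lambda R\Big)^{1+\gamma/2}.\tag{21}$$
The last inequality uses $\sum_{R'\ge\lambda}(\lambda/R')^\nu\ell(R')^2\lesssim1$.

*Step 2: the tangential force.* We claim that, for some $\zeta=\zeta(n)>0$ and all $R\ge\rho$,
$$\int_{I_R}\int_{R\le|x|\le2R}|W_T|^2\lesssim K^2R^{n-\gamma}\lambda^\gamma\ell(R)^2(\lambda/R)^\zeta.\tag{22}$$
Let $\chi$ be a radial cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. Let $0<\delta\le1/4$. For $x=Rx'$ with $1\le|x'|\le2$, and a unit vector $e\perp x'$, put
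$$\Phi(y)=e\cdot\nabla\mathcal N(x'-y)\,\big[1-\chi((x'-y)/\delta)-\chi(y/\delta)\big].$$
This function is odd under reflection in $e^\perp$, so its spherical means vanish. It is smooth, vanishes near $0$, and its $j$-th derivatives decay like $|y|^{1-n-j}$. Thus Lemma 7 applies, with $[\Phi]\lesssim\delta^{-N_1}$ for some $N_1=N_1(n)$. By (21),
$$|W_T(x,t)|\lesssim\frac{K\delta^{-N_1}}R\Big(\frac\lambda R\Big)^{1+\gamma/2}+\int_{|x-y|<\delta R}\frac{|\eta(y,t)|}{|x-y|^{n-1}}dy+R^{1-n}\int_{B_{\delta R}}|\eta| .$$
On the annulus, the last two terms have $L^2$ norm $\lesssim\delta R\|\eta(t)\|_{L^2(B_{3R})}$. By Lemma 6, the left side of (22) is therefore
$$\lesssim R^{n-\gamma}\big[K^2\lambda^\gamma\delta^{-2N_1}(\lambda/R)^2+\delta^2X(R)\big].$$
Choose $\delta=(\lambda/R)^{1/(N_1+1)}$, which is at most $1/4$ if $\Lambda$ is large. This gives (22).

*Step 3: a Gaussian weight.* Put $E(R,t)=R^{-d}\int_0^R\psi\,r^{d-1}dr$. Fix $R_0\in[\rho,1]$ and $t_0\in I_{R_0}$. For $1\le t\le t_0$, use (12) with
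$$G=\frac{\ell(r)}{\ell(\sqrt\tau)^2}\,\tau^{-d/2}e^{-r^2/(4\tau)},\qquad\tau=R_0^2+t_0-t .$$
Since $2-t\le\tau$, we have $t\in I_R$ whenever $R\ge\sqrt\tau$.

At $t=1$ we have $\tau\in[1,2]$, so $\langle\psi G\rangle\lesssim J(1,1)/\ell(1)\le\lambda^\gamma$.

Consider the quadratic term. Let $p(r)=r\ell'/\ell\in[0,2]$, so that $rG_r/G=p-r^2/(2\tau)$. The radial bracket in (12) is positive. The tangential bracket is nonnegative for $r^2\le8\tau$, because $\Gamma\ge4$. For $r^2>8\tau$ its negative part is at most $r^2G/\tau\lesssim r^{-d}/\ell(r)$, since $\ell(r)\le\ell(\sqrt\tau)\,r/\sqrt\tau$ there. By (22), the total contribution of the quadratic term is at most
$$C\sum_{R\ge R_0}\frac{R^{\gamma-n}}{\ell(R)}\int_{I_R}\int_{R\le|x|\le2R}|W_T|^2\lesssim K^2\lambda^\gamma\Lambda^{-\zeta/2}.$$

The linear term vanishes if $n\ge11$. If $n=10$, then
$$G_t+\Delta_2G=\frac{4G}{\lambda^2\ell}\mathbf 1_{r<\lambda}+\frac G\tau\big(p(\sqrt\tau)-p(r)\big).$$
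For $r\ge\lambda$ we have $p=2/\ell$, which is decreasing. Hence
$$G_t+\Delta_2G\lesssim\frac{\mathbf 1_{r<\lambda}}{\lambda^2\tau\,\ell(\sqrt\tau)^2}+\frac{e^{-r^2/(8\tau)}}{\tau^2\ell(\sqrt\tau)^3}.$$
Use $\psi\le2r^4$ for the first term. For the second use $J(\sqrt\tau,t)\lesssim K\lambda^4\ell(\sqrt\tau)$, which follows from (20). The total contribution is at most
$$CK\lambda^4\int_{R_0^2}^\infty\frac{d\tau}{\tau\,\ell(\sqrt\tau)^2}\lesssim\frac{K\lambda^4}{\log\Lambda}.$$

At $t=t_0$ we have
$$E(R_0,t_0)\lesssim\ell(R_0)\langle\psi G\rangle+\lambda^\gamma .$$
This is immediate for $n\ge11$. For $n=10$, split the integral at $r_1=\lambda^{2/3}R_0^{1/3}$. Above $r_1$ we have $\ell(r)\ge\ell(R_0)/3$, and below it $\int_0^{r_1}\psi r\,dr\lesssim r_1^6=\lambda^4R_0^2$.

Altogether, if
$$K/\log\Lambda+K^2\Lambda^{-\zeta/2}\le1,\tag{23}$$
then $E(R_0,t_0)\lesssim\lambda^\gamma\ell(R_0)$.

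*Step 4: induction.* For $\rho\le R\le1$ and $t\in I_R$, Step 3 gives
$$J(R,t)\lesssim\sum_{R\le R'\le1}(R/R')^\nu E(R',t)+R^\nu J(1,t)\lesssim\lambda^\gamma\ell(R).$$
Thus (20) and (23) imply (20) with $K$ replaced by a constant $C_1=C_1(n)\ge C_0$.

Now fix $K=2^{d+1}C_1$, and then fix $\Lambda$ large enough for Step 2 and (23). We have $X(\rho/2)\le2^dX(\rho)$ and $\ell(\rho)\le2\ell(\rho/2)$. So (20) passes from $\rho$ to $\rho/2$ as long as $\rho/2\ge\Lambda\lambda$. It holds for $\rho=1$, and (19) follows.

Finally, take $R=\Lambda'\lambda$ with $\Lambda'=\Lambda'(n)\ge\Lambda$ large. Since $J(R,2)\gtrsim R^\gamma\min_{[R/2,R]}z(\cdot,2)$, (19) gives a radius $r\in[R/2,R]$ with $z(r,2)\le1$. The mean of $u(\cdot,2)$ over $B_r$ equals $n(2-z)/r^2\gtrsim\lambda^{-2}$. ∎

## 7. Proof of Theorem 1

Global existence is Lemma 3(c), and (ii) clearly implies (i).

If (iii) fails, then for some fixed $\lambda>0$ we have $\psi(L,0)\ge\lambda^\gamma\ell_\lambda(L)$ along a sequence $L\to\infty$. By Proposition 4(a), (i) fails. If the ratio in (iii) has positive lower limit, the same inequality holds for all large $L$, so $u$ is bounded.

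Assume (iii). By dominated convergence, $J(R,0)=o(\ell_1(R))$. By Lemma 6, $J(L,L^2)\lesssim J(L,0)$. Hence, for every fixed $\lambda>0$, (18) holds for all large $L$. For fixed $R$, Proposition 8 gives
$$\limsup_{t\to\infty}J(R,t)\lesssim\lambda^\gamma\ell_\lambda(R)\qquad(0<\lambda\le R/\Lambda).$$
Letting $\lambda\to0$ shows that $J(R,t)\to0$. By Lemma 6,
$$\int_t^{t+1}\!\int_{B_R}(u-u_\star)^2\to0\qquad\text{for every }R.\tag{24}$$

We upgrade this to uniform convergence by De Giorgi's method. Since $z^\sharp\ge0$, the layer-cake formula and the Hardy and Pólya–Szegő inequalities give, for $f\in H^1$,
$$\int uf^2\le\int u_\star(f^*)^2\le\frac8{n-2}\int|\nabla f|^2\le\int|\nabla f|^2,$$
where $f^*$ is the symmetric decreasing rearrangement. Also $u$ is uniformly bounded in $L^{n/2,\infty}$, so $\nabla v$ is uniformly bounded in $L^{n,\infty}$. The same argument gives $\int|\nabla v|^2f^2\lesssim\int|\nabla f|^2$.

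For $g=(u-\kappa)_+$ and a space-time cutoff $\chi\ge0$, the equation gives
$$\begin{aligned}\frac12\frac d{dt}\int\chi^2g^2+\int|\nabla(\chi g)|^2={}&\int g^2\big(|\nabla\chi|^2+\chi\chi_t+\chi\nabla\chi\cdot\nabla v\big)\\&+\int\chi^2\big(\tfrac12ug^2+\kappa g^2+\kappa^2g\big).\end{aligned}$$
By the two preceding inequalities,
$$\frac12\frac d{dt}\int\chi^2g^2+\frac14\int|\nabla(\chi g)|^2\le C\int g^2\big(|\nabla\chi|^2+\chi|\chi_t|\big)+\int\chi^2(\kappa g^2+\kappa^2g).$$

Fix a closed ball $\mathcal B$ not containing $0$. Let $\kappa_0=\max_{\mathcal B}u_\star$ and $\kappa_j=(2-2^{-j})\kappa_0$. Let $Q_j$ be cylinders shrinking geometrically from $\mathcal B\times(t,t+1)$ to $\frac12\mathcal B\times(t+\frac12,t+1)$, and put $y_j=\iint_{Q_j}(u-\kappa_j)_+^2$. The last inequality, with the parabolic Sobolev and Chebyshev inequalities, yields
$$y_{j+1}\le C^{j+1}y_j^{1+2/(n+2)},$$
where $C$ is independent of $t$. By (24), $y_0\to0$ as $t\to\infty$. So for large $t$ we have $y_j\to0$, which means $u\le2\kappa_0$ in the limiting cylinder.

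Thus $u$ is bounded on compact subsets of $\mathbb R^n\setminus\{0\}$, uniformly in time. So is $\nabla v$, by this bound and the $L^{n/2,\infty}$ bound. Interior Hölder estimates [LSU, Ch. III] give equicontinuity, and (24) then gives (ii). ∎

## 8. Proof of Theorem 2

Constants may now depend on $u_0$.

**(a)** For large $r$ and $R$, we have $\psi(r,0)\asymp r^{\gamma-\theta}$ and $J(R,0)\lesssim R^{\gamma-\theta}$, since $0<\theta-\gamma<d$. For a constant $a>0$, define $\lambda$ by
$$\lambda^\gamma=aL^{\gamma-\theta}/\ell_1(L).$$
For $L$ large depending on $a$, we have $\ell_\lambda(L)\asymp\ell_1(L)$ with constants independent of $a$. A small $a$ and Proposition 4(a) give the upper bound. A large $a$, Lemma 6 and Proposition 8 give the lower bound.

**(b)** The upper bound is Proposition 4(b). The hypothesis implies $\langle\psi(\cdot,0)\ell_1\rangle<\infty$, so $J(R,0)\lesssim R^{-d}$. Proposition 8 therefore applies with $\lambda^\gamma=aL^{-d}/\ell_1(L)$ and $a$ large. This proves the lower bound for $n\ge11$.

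Let $n=10$ and $m(t)=\langle\psi(\cdot,t)\rangle$. Letting $R\to\infty$ in Lemma 6 gives $m\lesssim1$. For $t\ge t_1$, with $t_1$ large, we also have
$$\int_0^R\psi\,r\,dr\lesssim R^2/t\qquad\text{for all }R>0.$$
Indeed, write $t=2L^2$ and take $\lambda$ as above. Use $\psi\le2r^4$ for $R\le\Lambda\lambda$, (19) for $\Lambda\lambda\le R\le L$, and $m\lesssim1$ for $R\ge L$. It follows that
$$\langle\psi\log_+(t/r^2)\rangle\lesssim1.\tag{25}$$

Let $\mu(t)=(t\log t)^{-1/4}$ for $t\ge t_1$, and $\mu(t)=\mu(t_1)$ for earlier times. Use (12) with
$$G=\ell_{\mu(t)}(r)\,(1+r^2/R^2)^{-2}.$$
Since $-4\le rG_r/G\le2$, the quadratic term has the good sign. Moreover $\partial_t\ell_\mu\le2|\mu'|/\mu$ and $\langle\psi\Delta_2\ell_\mu\rangle\lesssim\mu^4$. Therefore
$$\frac d{dt}\langle\psi G\rangle\le\frac{2|\mu'|}\mu m+C\mu^4+CR^{-2}\langle\psi G\rangle .$$
Apply Gronwall's inequality and let $R\to\infty$. Then $H(t)=\langle\psi\ell_{\mu(t)}\rangle$ is finite, and
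$$H(t)\le C+\int_{t_1}^t\Big(\frac{m(s)}{2s}+\frac C{s\log s}\Big)ds .$$
On the other hand,
$$\tfrac32\log t\le\ell_\mu(\sqrt t)\le\ell_\mu(r)+1+\log_+(t/r^2),$$
so (25) gives $\frac32m(t)\log t\le H(t)+C$. Hence
$$H(t)\le C+\int_{t_1}^t\frac{H(s)+C}{3s\log s}\,ds .$$
Gronwall's inequality gives $H\lesssim(\log t)^{1/3}$, and therefore $m\lesssim(\log t)^{-2/3}$.

We now have $J(L,L^2)\lesssim L^{-2}(\log L)^{-2/3}$, and $J(R,0)\lesssim L^{-2}$ for $R\ge L$. So (18) holds with $\lambda^4=aL^{-2}(\log L)^{-5/3}$, for large $a$ and $L$. Proposition 8 gives
$$\|u(2L^2)\|_\infty\gtrsim L(\log L)^{5/6},$$
which is the required lower bound. ∎
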